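# Cellular cochain complexes for arbitrary posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the posets whose cohomology, with coefficients in any presheaf, is computed by a natural complex built from the cohomology of open intervals. No grading, finiteness or chain condition is imposed. We also find the largest hereditary class of coefficients for which the cellular method works on every poset. Examples include lattices of subspaces in infinite dimension and graded posets of unbounded rank.

## Introduction

The higher limits $HS^*(P;F)$ of a presheaf $F$ on a poset $P$ are computed by a standard complex, with a factor for every finite chain in $P$. Everitt and Turner [5] introduced a much smaller complex, modelled on the cellular cochains of a CW-complex. Their main theorem says that it has the same cohomology when $P$ is graded with a corank function, is locally finite, and satisfies a vanishing condition called cellularity. Its cochain groups are then
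$$C^n(P;F)=\prod_{x\in P}\widetilde H^{n-1}(P_{>x};F(x)).\tag{1}$$

Formula (1) makes sense for any poset, so one can ask how far the theorem extends. Say that $P$ *carries a cellular complex* if the groups (1) have a natural differential, running from larger elements to smaller ones, that computes $HS^*(P;F)$ for all $F$ (Definition 2.1). Not every poset does. On the chain $0<1<2<\cdots$ the groups (1) vanish, while $\varprojlim$ and $\varprojlim^1$ need not.

To state the answer, let the ground ring $R$ be $\mathbb Z$ or a field. Let $Z_n$ be the presheaf whose value at $x$ is the module of reduced $(n-1)$-cycles on $P_{\ge x}$. A family of its elements is *independent* if, for each $x$, the members in $Z_n(x)$ give a basis of a direct summand of $Z_n(x)/\sum_{y>x}Z_n(y)$. A *basis* is an independent generating family. Put
$$X_n=\{x:\widetilde H_{n-1}(P_{>x})\neq0\},\qquad X^n=X_0\cup\dots\cup X_n .$$
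These play the parts of the $n$-cells and the $n$-skeleton. A poset is *noetherian* if it has no infinite ascending chain.

**Theorem 1.** *An arbitrary poset $P$ carries a cellular complex if and only if every $Z_n$ has a basis, and if and only if every $P_{\ge x}$ carries a cellular complex. When this is so:*

- *(A) every $\widetilde H_i(P_{>x})$ is a free $R$-module;*
- *(B) $\widetilde H_i(X^n\cap P_{\ge x})=0$ for all $x$, all $n\ge 0$ and all $i<n$;*
- *(C) for each $n$, any finite set of elements of $Z_n$ lies in the subpresheaf generated by a finite independent family.*

*Conversely, $P$ carries a cellular complex in each of the following cases:*

- *(i) $P$ is noetherian and (A) holds;*
- *(ii) every $X_n$ is noetherian and (A) and (B) hold;*
- *(iii) every $P_{\ge x}$ is countable and (C) holds.*

None of the side conditions in (i)–(iii) can be dropped. In particular (A)–(C) together do not suffice for uncountable posets (§4.3), and outside these three cases we have only the basis criterion and its localisation to the $P_{\geq x}$.

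Alternatively, one can leave $P$ arbitrary and restrict $F$. Call $F$ *nilpotent* if, for every infinite chain $x_0<x_1<\cdots$, some map $F(x_i)\to F(x_0)$ is zero. Every presheaf on a noetherian poset is nilpotent. To allow for torsion, define a *model* at $x$ to be a non-negatively graded complex $W_x$ of free modules with $H_n(W_x)\cong\widetilde H_{n-1}(P_{>x})$ for all $n$.

**Theorem 2.** *Let $P$ be any poset, with a model $W_x$ chosen at each $x$. For nilpotent $F$, the modules $\prod_x\operatorname{Hom}(W_{x,n},F(x))$ have a natural differential whose cohomology is naturally isomorphic to $HS^*(P;F)$. Under (A) these modules can be taken to be (1).*

*If $F$ is not nilpotent, the conclusion fails for some subpresheaf of the restriction of $F$ to some subposet.*

For the original complex of [5], we show that local finiteness can be deleted and that cellularity is necessary (Theorem 3).

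The earlier extensions that we know of all keep a chain condition. Cianci and Ottina [4] relax the grading, in homology. Ayzenberg, Gebhart, Magai and Solomadin [2] construct a smallest complex for every finite poset over a field. The same algebra appears in Conley index theory. Torras-Casas, Yim and Pennig [12] reduce complexes of vector spaces graded by a well-founded poset, which gives case (i) over a field. Vandervorst [13] allows non-free homology over finite posets. The main new points here are the necessary conditions and the results for non-noetherian posets.

Section 1 develops bases of presheaves, and Section 2 identifies cellular complexes with minimal resolutions. The theorems are proved in Section 3, and Section 4 gives examples.

## 1. Presheaves on arbitrary posets

### 1.1. Definitions

The homology of a poset is that of its order complex, with coefficients in $R$, and $\widetilde H_{-1}(\varnothing)=R$. A presheaf is a contravariant functor from $P$ to $R$-modules, with maps $F^y_x:F(y)\to F(x)$ for $x\le y$. The constant presheaf with value $R$ is $\Delta R$.

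For a module $V$, let $\Upsilon_xV$ be constant with value $V$ on $P_{\le x}$ and zero elsewhere. Then $\operatorname{Hom}(\Upsilon_xV,F)=\operatorname{Hom}(V,F(x))$. A presheaf is *free* if it has the form $\bigoplus_x\Upsilon_xV_x$ with each $V_x$ free.

The *top* of a presheaf $M$ at $x$ is
$$t_xM=M(x)\Big/\sum_{y>x}M^y_xM(y).$$
The functor $t_x$ is additive and right exact, and $t_x(\bigoplus_y\Upsilon_yV_y)=V_x$. A map of free presheaves sends the summand at $x$ into the summands at points $y\ge x$, and $t_x$ picks out its diagonal component.

Let $A_n(x)$ be the module of simplicial $n$-chains on $P_{\ge x}$. The presheaf $A_n$ is free, with one generator at $x$ for each $n$-simplex with least vertex $x$. As $P_{\ge x}$ is a cone, $A$ is a free resolution of $\Delta R$. So $HS^*(P;F)$ is the cohomology of $T^*(P;F)=\operatorname{Hom}(A,F)$, and $Z_n=\operatorname{coker}(A_{n+1}\to A_n)$.

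The complex $L_x=t_xA$ is the chain complex of the pair $(P_{\ge x},P_{>x})$. Thus
$$H_{x,n}:=H_n(L_x)=\widetilde H_{n-1}(P_{>x}),\qquad H^n\operatorname{Hom}(L_x,V)=\widetilde H^{n-1}(P_{>x};V).$$
Any free resolution $B$ of $\Delta R$ is homotopy equivalent to $A$, so
$$H_n(t_xB)\cong H_{x,n}.\tag{2}$$

We also use Schanuel's lemma. Suppose that $0\to K\to B_{n-1}\to\dots\to B_0\to\Delta R\to0$ and a second such sequence, written with primes, are exact, with all $B_j,B'_j$ free. Then $K\oplus G\cong K'\oplus G'$, where $G$ and $G'$ are direct sums of some of the $B_j$ and $B'_j$.

### 1.2. Bases

Say that $M$ is *generated on* $X\subseteq P$ if it is generated by the $M(x)$ with $x\in X$. We need three forms of Nakayama's lemma.

**Lemma 1.** *Suppose that $t_xM=0$ for all $x$. Then $M=0$ if (a) $M$ is generated on a noetherian subset $X$, or (b) $M$ is nilpotent, or (c) $M$ is projective.*

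*Proof.* Suppose $M\ne0$.

(a) Choose $x\in X$ maximal with $M(x)\neq0$. Then $M(y)=0$ for all $y>x$, so $t_xM\ne0$.

(b) Take $0\ne a_0\in M(x_0)$. Suppose $a_i\in M(x_i)$ has non-zero image in $M(x_0)$. It is a sum of images of elements at larger points, and one of these, say $a_{i+1}\in M(x_{i+1})$, has non-zero image in $M(x_0)$. The resulting chain contradicts nilpotence.

(c) Write $M=eG$, with $G$ free and $e$ idempotent. As $e$ vanishes on tops, it sends the summand at each point into summands at strictly larger points. Let $g\neq0$ be an element of $M$, and let $y$ be minimal among the points where $g$ has a non-zero component. Then $eg$ has zero component at $y$, contradicting $eg=g$. ∎

The definitions in the Introduction apply to any presheaf $M$. A family of elements is independent if, for each $x$, its members in $M(x)$ map to a basis of a direct summand of $t_xM$. A basis of $M$ amounts to a *minimal cover*: a surjection from a free presheaf onto $M$ that is an isomorphism on all tops. We say that $M$ satisfies (C) if each finite set of its elements lies in the subpresheaf generated by a finite independent family.

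**Lemma 2.** *(a) $M$ has a basis if and only if its restriction to every $P_{\ge x}$ does. (b) If $M$ is countably generated and satisfies (C), then it has a basis.*

*Proof.* (a) A basis restricts to a basis on any up-set. Conversely, Zorn's lemma gives a pair consisting of an up-set $U$ and a basis $b$ of $M|_U$ that is maximal under extension. If $x\notin U$, take a basis $c$ on $P_{\ge x}$ and add to $b$ the members of $c$ at points outside $U$. The result is independent. It generates $M$ on $U\cup P_{\ge x}$, since $b$ generates the discarded members of $c$. This contradicts maximality, so $U=P$.

(b) It is enough to enlarge a finite independent family $b$ to one that also generates a given element $m$. By (C), $b$ and $m$ lie in a subpresheaf $N$ generated by a finite independent family. Each $t_xN$ is then free and maps isomorphically onto a direct summand of $t_xM$. The classes of the members of $b$ at $x$ therefore form a basis of a summand of $t_xN$. Extend them to a basis of $t_xN$, and lift the new elements to $N(x)$. The enlarged family is finite and independent in $M$, and it generates $N$ by Lemma 1(a). ∎

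Part (b) is modelled on Pontryagin's criterion for a countable abelian group to be free. The first part of the next lemma is due to Höppner and Lenzing [7]; we include a proof.

**Lemma 3.** *(a) Projective presheaves are free. (b) If $G$ is free, then $M$ has a basis if and only if $M\oplus G$ does.*

*Proof.* (a) Kaplansky [8] showed that a direct summand of a direct sum of countably generated modules is again such a sum. This applies to presheaves, viewed as modules over the category algebra of $P$ with a unit adjoined. So we need only treat a countably generated projective $M$. Write $M=eG$, with $G=\bigoplus_y\Upsilon_yV_y$ free and $e$ idempotent.

We check (C). Finitely many given elements of $M$ lie in $G_S=\bigoplus_{y\in S}\Upsilon_yV_y$ for some finite $S$. Let $\varepsilon\in\operatorname{End}(G_S)$ be $e$ followed by the projection to $G_S$. It fixes the given elements, and $t_y\varepsilon=t_ye$ for $y\in S$. Hence $\varepsilon(1-\varepsilon)$ vanishes on tops, and so $\varepsilon^k(1-\varepsilon)^k=0$ for $k=|S|$.

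It follows that $N=\varepsilon^kG_S$ is a direct summand of $G_S$. It contains the given elements, and $t_yN=\operatorname{im}t_ye=t_yM$ for $y\in S$. Lifts to $N$ of bases of these free modules generate $N$, by Lemma 1(a). Applying $e$ gives an independent family in $M$, finitely many members of which generate the given elements.

By Lemma 2(b), $M$ has a minimal cover. The cover splits, and its kernel is zero by Lemma 1(c).

(b) One direction is clear. For the other, let $G'\to M\oplus G$ be a minimal cover, and let $G''$ be the kernel of the split surjection $G'\to G$. Then $G''\to M$ is onto and is an isomorphism on tops. By (a), $G''$ is free. ∎

## 2. Cellular complexes and minimal resolutions

**Definition 2.1.** $P$ *carries a cellular complex* if there are maps $\delta:C^n(P;F)\to C^{n+1}(P;F)$, natural in $F$ and with $\delta^2=0$, such that:

1. the $x$-component of $\delta s$ depends only on the components of $s$ at points $y>x$;
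2. the cohomology of $(C^*(P;F),\delta)$ is naturally isomorphic to $HS^*(P;F)$.

A free resolution $B$ of $\Delta R$ is *minimal at $x$* if $t_xB$ has zero differential. It is *minimal* if this holds at every $x$.

**Proposition 1.** *$P$ carries a cellular complex if and only if $\Delta R$ has a minimal resolution. In that case (A) holds, and the cellular complexes are the complexes $\operatorname{Hom}(B,F)$ with $B$ minimal.*

*Proof.* If $B$ is minimal, then $B_n\cong\bigoplus_x\Upsilon_xH_{x,n}$ by (2), and each $H_{x,n}$ is free. By universal coefficients $\operatorname{Hom}(B_n,F)=C^n(P;F)$, and Definition 2.1 is satisfied.

Conversely, let $\delta$ be as in the definition, and put $B_n=\bigoplus_x\Upsilon_xH_{x,n}$. For a module $V$, let $J_xV$ be constant with value $V$ on $P_{\ge x}$ and zero elsewhere. Then $\operatorname{Hom}(M,J_xV)=\operatorname{Hom}(M(x),V)$ for all $M$. Since $A(x)$ is a free resolution of $R$, we have $HS^n(P;J_xV)=0$ for $n>0$.

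We show by induction on $n$ that every $H_{x,n}$ is free. Each $H_{x,0}$ is $R$ or $0$. Let $n\geq1$ and assume freeness in lower degrees. Then $C^j(P;-)=\operatorname{Hom}(B_j,-)$ for $j\le n$. By Yoneda's lemma, $\delta:C^{n-1}\to C^n$ is induced by a map $d:B_n\to B_{n-1}$.

Take $V=H_{x,n}$, and let $s\in C^n(P;J_xV)$ have the identity as its $x$-component and all other components zero. By condition 1, $\delta s$ is supported at points below $x$, where $J_xV$ vanishes. So $s$ is a cocycle, and by condition 2 it is a coboundary. This says that the identity of $H_{x,n}$ factors through the free module $B_{n-1}(x)$. Hence $H_{x,n}$ is free.

Now $B$ is a complex of free presheaves with $C^*(P;-)=\operatorname{Hom}(B,-)$. Evaluating on $J_xV$ with $V$ injective gives $H_n(B(x))=0$ for $n>0$. The natural isomorphism in degree $0$ gives $H_0(B)\cong\Delta R$. Finally, condition 1 for presheaves supported at the single point $x$ says that $B$ is minimal at $x$. ∎

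We shall build resolutions one step at a time. Put $K_0=\Delta R$, choose a surjection $B_n\to K_n$ with $B_n$ free, and let $K_{n+1}$ be its kernel.

**Lemma 4.** *Suppose that $B_j\to K_j$ has been chosen for $j<n$ and is an isomorphism on $t_x$. Then $t_xK_n\cong H_{x,n}$, and for $n>0$ the map $t_xK_n\to t_xB_{n-1}$ is zero. In particular, if these isomorphisms hold for all $j$, then $B$ is minimal at $x$.*

*Proof.* The map is zero because its composite with the isomorphism $t_xB_{n-1}\to t_xK_{n-1}$ is zero. Continue the resolution in any way. Then $t_xd_n=0$, so (2) and right exactness give $H_{x,n}\cong\operatorname{coker}t_xd_{n+1}=t_xK_n$. ∎

## 3. When cells compute the higher limits

### 3.1. Arbitrary presheaves

*Proof of Theorem 1.* By Proposition 1, we may work with minimal resolutions.

*The criterion.* If $B$ is minimal, then $B_n\to K_n=\operatorname{coker}d_{n+1}$ is a minimal cover. By Schanuel's lemma and Lemma 3(b), $Z_n$ has a basis.

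Conversely, suppose that every $Z_n$ has a basis. The same two lemmas show that $K_n$ has a basis at each stage of the construction in Section 2. We can therefore choose a minimal cover at every stage, and Lemma 4 applies.

The restriction of $Z_n$ to $P_{\ge x}$ is the corresponding presheaf of that poset. So Lemma 2(a) gives the second equivalence.

*Necessity.* Condition (A) is in Proposition 1, and (C) follows from the existence of a basis.

For (B), fix $n$ and put $X=X^n$. Let $A^X\subseteq A$ be spanned by the simplices contained in $X$, so that $A^X(x)$ is the chain complex of $X\cap P_{\ge x}$. Its terms are free and generated on $X$, and the augmented complex $A^X\to\Delta R$ is exact at every point of $X$.

If $B$ is minimal, then $B_0,\dots,B_n$ are also generated on $X$. The usual comparison argument now gives chain maps $\beta:A^X\to B$ and $\alpha:B_{\le n}\to A^X$ over $\Delta R$. It also gives a homotopy $h$ with $1-\alpha\beta=dh+hd$ in degrees below $n$.

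Let $x\in P$, and let $z$ be a cycle of degree $i<n$ in the augmented complex $A^X(x)\to R$. Then $\beta z=db$ for some $b\in B_{i+1}(x)$, and $z=d(\alpha b+hz)$. This proves (B).

*Sufficiency.* In cases (i) and (ii), suppose that minimal covers $B_j\to K_j$ have been found for $j<n$. By Lemma 4, each such $B_j$ is generated on $X_j$, and $t_xK_n\cong H_{x,n}$, which is free. Lifting bases of these modules gives a map $B_n\to K_n$ that is an isomorphism on tops. By Lemma 1(a), it is onto provided that $K_n$ is generated on a noetherian subset.

In case (i) this is automatic. In case (ii) the set $X=X^n$ is noetherian, being a finite union of noetherian sets. By (B), the sequence
$$A^X_n\to A^X_{n-1}\to\dots\to A^X_0\to\Delta R\to0$$
is exact. Schanuel's lemma makes $K_n$ a direct summand of the direct sum of the image of $A^X_n$ and some of the $A^X_j$ and $B_j$ with $j<n$. All of these are generated on $X$, and hence so is $K_n$.

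In case (iii), the restriction of $Z_n$ to $P_{\ge x}$ is countably generated, being a quotient of the restriction of $A_n$. It satisfies (C), since members of a family at points outside $P_{\ge x}$ contribute nothing there. Lemma 2 now gives a basis of $Z_n$. ∎

**Remark 1.** In cases (i) and (ii) the cellular complex is unique up to natural isomorphism. A comparison map between minimal resolutions is a homotopy equivalence, hence an isomorphism on tops. It is onto by Lemma 1(a), so it splits in each degree, and its kernel is zero by Lemma 1(c).

### 3.2. Nilpotent presheaves

Nilpotence is a form of Bass's $T$-nilpotence [3], and is used here in the same way.

**Lemma 5.** *Let $F$ be nilpotent, and let $(x_i)_{i\in I}$ be a family of points of $P$. Let $r_{ij}\in R$ vanish unless $x_j>x_i$, with finitely many $r_{ij}\ne0$ for each $i$. Define $N$ on $\prod_iF(x_i)$ by*
$$(Ns)_i=\sum_jr_{ij}F^{x_j}_{x_i}(s_j).$$
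*Then $1+N$ is invertible.*

*Proof.* Fix $i$. Consider the sequences $i=i_0,\dots,i_m$ with every $r_{i_{k-1}i_k}\ne0$ and with $F(x_{i_m})\to F(x_i)$ non-zero. They form a finitely branching tree, which has no infinite branch because $F$ is nilpotent. By König's lemma the tree is finite. So for large $m$ we have $(N^ms)_i=0$ for all $s$.

Thus $\sum_m(-N)^m$ is defined coordinatewise. Each coordinate of $Ns$ involves only finitely many coordinates of $s$, so this sum is a two-sided inverse of $1+N$. ∎

*Proof of Theorem 2.* The free complexes $W_x$ and $L_x$ have isomorphic homology, so there is a homotopy equivalence $W_x\to L_x$. Let $CW_x$ be the cone on the identity of $W_x$. Then $A'=A\oplus\bigoplus_x\Upsilon_xCW_x$ is a free resolution of $\Delta R$, with $t_xA'=L_x\oplus CW_x$.

The map $W_x\to L_x\oplus CW_x$ is a quasi-isomorphism and is split injective in each degree. Its cokernel is a non-negatively graded acyclic complex of free modules, so the map splits as a map of complexes. We can therefore write
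$$t_xA'_n=W_{x,n}\oplus E_{x,n}\oplus D_{x,n},$$
where $W_x$ is a subcomplex and the differential $\partial$ of $t_xA'$ maps $E_{x,n}$ isomorphically onto $D_{x,n-1}$. Correspondingly,
$$\operatorname{Hom}(A'_n,F)=\mathcal W^n\oplus\mathcal E^n\oplus\mathcal D^n,\qquad \mathcal W^n=\prod_x\operatorname{Hom}(W_{x,n},F(x)).$$

Let $\theta:\mathcal D^{n-1}\to\mathcal E^n$ be the indicated component of the coboundary $d$. Choose bases of the $E_{x,n}$, with members $e_i$ at points $x_i$. The $e_i$ and the $\partial e_i$ identify both $\mathcal E^n$ and $\mathcal D^{n-1}$ with $\prod_iF(x_i)$. The boundary of $e_i$ in $A'$ is $\partial e_i$ plus a finite sum of terms from points above $x_i$. Hence $\theta=1+N$ with $N$ as in Lemma 5, and $\theta$ is invertible.

It follows that
$$\operatorname{Hom}(A'_n,F)=\mathcal W^n\oplus\mathcal D^n\oplus d\mathcal D^{n-1},$$
and that $d$ is injective on $\mathcal D^{n-1}$. So the last two summands form an acyclic subcomplex. The quotient is $\mathcal W^*$, with differential
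$$\delta=d_{\mathcal{WW}}-d_{\mathcal{WD}}\,\theta^{-1}\,d_{\mathcal{EW}},$$
where $d_{\mathcal{UV}}$ is the component of $d$ from $\mathcal V$ to $\mathcal U$. The quotient map is a natural quasi-isomorphism. Under (A), taking $W_{x,n}=H_{x,n}$ with zero differential gives the modules (1).

Now suppose that $F$ is not nilpotent. Choose a chain $Q=\{x_0<x_1<\cdots\}$ and elements $a_i\in F(x_i)$ with non-zero images in $F(x_0)$. Let $G\subseteq F|_Q$ be the subpresheaf that they generate. Each $Q_{>x_j}$ is a cone, so the zero complex is a model at every point. The conclusion of the theorem would therefore give $\varprojlim G=\varprojlim^1G=0$.

We rule this out by an argument of Gray [6]. Suppose $\varprojlim^1G=0$. Fix $k$, and for $j\ge k$ let $I_j$ be the image of $G(x_j)$ in $G(x_k)$. Then $\varprojlim^1I_j=0$, so $I_k\to\varprojlim I_k/I_j$ is onto. If the $I_j$ did not stabilise, the target would be uncountable for $R=\mathbb Z$, and of uncountable dimension for $R$ a field. But $I_k$ is countably generated, so they do stabilise. The stable images form a tower of surjections that is non-zero at $x_0$. Hence $\varprojlim G\ne0$. ∎

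The elimination above is the one used in algebraic Morse theory [11, 12], with Lemma 5 replacing well-foundedness.

### 3.3. Graded posets with a corank function

We recall the setting of [5]. Let $P$ have a rank function $P\to\mathbb Z$ that is strictly increasing and rises by one along covers. Assume that it has a maximum value $r$. The corank of $x$ is $|x|=r-\operatorname{rk}(x)$, and $P^m=\{x:|x|\le m\}$.

The complex $C^*_{ET}$ of [5] has terms $HS^n(P^n,P^{n-1};F)$, with the connecting maps of triples as differentials. Its cohomology is written $HC^*(P;F)$. The poset is *cellular* if $HS^i(P^m,P^{m-1};F)=0$ for all $i\ne m$ and all $F$.

**Theorem 3.** *Let $P$ be graded with a corank function, and not necessarily locally finite. The following are equivalent:*

1. *$HS^*(P;F)\cong HC^*(P;F)$ for every $F$;*
2. *$P$ is cellular;*
3. *$\widetilde H_{i-1}(P_{>x})=0$ whenever $i\ne|x|$.*

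*When they hold, the isomorphism can be chosen natural in $F$.*

*Proof.* The kernel of the restriction $T^*(P^m;F)\to T^*(P^{m-1};F)$ is
$$T^*(P^m,P^{m-1};F)=\prod_{|x|=m}\operatorname{Hom}(L_x,F(x)).$$
The complex $L_x$ vanishes above degree $|x|$, so $H_{x,|x|}$ is free. Universal coefficients now show that 2 and 3 are equivalent.

If $F$ is supported at $x$, then $HS^*(P;F)$ is the cohomology of $\operatorname{Hom}(L_x,F(x))$, while $C^*_{ET}$ is concentrated in degree $|x|$. So 1 implies 2.

Assume 2. Restricting an $n$-cochain to $P^n$ gives a cocycle of the pair $(P^n,P^{n-1})$. Taking its class defines a natural surjection $\pi:T^*(P;F)\to C^*_{ET}$. It is a chain map by the definition of the connecting maps.

Let $N(m)$ be the kernel of $\pi$ for the poset $P^m$, so that $N(-1)=0$. By the snake lemma, $N(m)\to N(m-1)$ is onto. Its kernel is the kernel of the map from $T^*(P^m,P^{m-1};F)$ onto its top cohomology, and this is acyclic by 2. Thus $\ker\pi=\varprojlim N(m)$ is the limit of a tower of surjections of acyclic complexes. It is therefore acyclic. ∎

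For cellular $P$ the complex $C^*_{ET}$ has terms (1), and the $x$-component of its differential involves only the elements covering $x$ [5, §2]. By Remark 1 it is the unique cellular complex on $P$.

### 3.4. Confining the error

Even when $P$ carries no cellular complex, the correction terms can be confined to a prescribed subset. Call $Y\subseteq P$ a *barrier* if, for every infinite chain $x_0<x_1<\cdots$, there are $i,j$ and $y\in Y$ with $x_i\le y\le x_j$.

**Proposition 2.** *Let $Y$ be a barrier in any poset $P$, and suppose that $H_{x,n}$ is free for all $n$ and all $x\notin Y$. Then $HS^*(P;F)$ is computed, for every $F$, by a natural complex whose $n$th term is the product of the factors of (1) with $x\notin Y$ and of copies of the $F(y)$ with $y\in Y$.*

*Proof.* We construct a resolution that is minimal outside $Y$. Inductively, Lemma 4 gives $t_xK_n\cong H_{x,n}$ for $x\notin Y$. Let $B_n$ be free on lifts of bases of these modules, together with generators of the $K_n(y)$ for $y\in Y$. The cokernel of $B_n\to K_n$ has zero tops. It vanishes on $Y$, so it is nilpotent, and by Lemma 1(b) it is zero. ∎

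For example, let $P$ be graded with unbounded rank and satisfy (A). One may take for $Y$ the elements whose ranks lie in any sequence tending to $+\infty$, however sparse.

## 4. Examples

### 4.1. Lattices of subspaces

Let $P$ be the poset of non-zero subspaces of any vector space, ordered by reverse inclusion. It is not locally finite if the field is infinite and the dimension exceeds one. It is neither graded nor noetherian if the dimension is infinite.

If $\dim x=n+1$, the Solomon–Tits theorem [1] says that $P_{>x}$ is homotopy equivalent to a non-empty wedge of $(n-1)$-spheres. Its reduced homology is the Steinberg module $\mathrm{St}(x)$.

If $\dim x$ is infinite, then $P_{>x}$ is contractible. Indeed, the non-zero finite-dimensional subspaces of any non-zero subspace form a directed, hence contractible, poset. By Quillen's fibre lemma [10], $P_{>x}$ is homotopy equivalent to its subposet of finite-dimensional members, and this is contractible.

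So (A) holds, and $X_n$ is the antichain of subspaces of dimension $n+1$. For finite-dimensional $y$, the poset $P_{\ge y}$ falls under case (i) of Theorem 1, and so satisfies (B). For any $x$, the poset $X^n\cap P_{\ge x}$ is the directed union of the $X^n\cap P_{\ge y}$ with $y\subseteq x$ finite-dimensional. Hence $P$ satisfies (B). By case (ii), the higher limits of every presheaf are computed by a complex with terms
$$\prod_{\dim x=n+1}\operatorname{Hom}(\mathrm{St}(x),F(x)).$$

### 4.2. Torsion

Let $R=\mathbb Z$. Suppose that each $H_{x,n}$ is finitely generated of rank $b_n$, and that its torsion subgroup needs $\tau_n$ generators. The smallest model at $x$ has rank $b_n+\tau_n+\tau_{n-1}$ in degree $n$. On a noetherian poset, Theorem 2 attains these numbers of copies of $F(x)$ at all such $x$ at once. By (2), no complex $\operatorname{Hom}(B,F)$ with $B$ a free resolution uses fewer.

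For instance, take the cells of a triangulation of $\mathbb{RP}^2$ under reverse inclusion, and adjoin a minimum $\mathbf 0$. Then $H_{\mathbf 0,2}=\mathbb Z/2$, so this finite poset carries no cellular complex over $\mathbb Z$. Theorem 2 instead adds one copy of $F(\mathbf 0)$ in each of degrees $2$ and $3$ to the cochains of the triangulation.

Here the reduced integral *cohomology* of $P_{>\mathbf 0}$ is concentrated in the top degree. Yet with constant coefficients $\mathbb Z/2$ we have $HC^1=\mathbb Z/2$ and $HS^1=0$. The integral test for cellularity in [5, §3] should therefore be read with homology, as in Theorem 3.

### 4.3. Combs

Let $\Lambda$ be a non-empty linear order with no maximum, and let $m\ge0$. The comb $\Gamma(\Lambda,m)$ consists of:

- a chain $(x_a)_{a\in\Lambda}$, ordered as $\Lambda$ is;
- maximal elements $y_a$, with $x_b<y_a$ exactly when $b\le a$;
- maximal elements $z_1,\dots,z_m$ lying above every $x_a$.

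The interval above $x_a$ has two components. One is $\{y_a\}$. The other deforms, by $y_b\mapsto x_b$, onto the join of a non-empty chain with $m$ points, and so is contractible. Thus $X_0$ consists of the maximal elements, $X_1$ consists of the $x_a$, and each non-zero $H_{x,n}$ is $R$. Every comb satisfies (A) and (B).

**Proposition 3.** *$\Gamma(\Lambda,m)$ carries a cellular complex if and only if either $m=1$, or $m=0$ and $\Lambda$ has countable cofinality.*

*Proof.* Let $B_0$ be free on the maximal elements, and let $K$ be the kernel of the sum map $B_0\to\Delta R$. A minimal resolution must have length one, so one exists exactly when $K$ is free.

Suppose $m\ge1$. Then $K$ is the direct sum of two presheaves. One is free on the elements $y_a-z_1\in K(x_a)$. The other is spanned at each $x_a$ by the $z_i-z_1$, and has zero tops. By Lemma 1(c), $K$ is free exactly when $m=1$.

Suppose $m=0$ and that $c_0<c_1<\cdots$ is cofinal. Let $f(a)$ be the least $c_i>a$. The edges $\{b,f(b)\}$ with $b\ge a$ form a spanning tree on $\Lambda_{\ge a}$. So the elements $y_a-y_{f(a)}\in K(x_a)$ generate $K$ freely.

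Finally, suppose that $m=0$, the cofinality is uncountable, and $K$ is free. The coefficient of $y_a$ identifies $t_{x_a}K$ with $R$. So $K$ has a basis of elements $g_a\in K(x_a)$ in which $y_a$ has a unit coefficient.

For $u\in\Lambda$, let $S_u$ be the smallest set that contains $u$ and contains $b$ whenever it contains some $a$ with $y_b$ occurring in $g_a$. This is a countable subset of $\Lambda_{\ge u}$. Fix $u$ and choose $v$ above all of $S_u$, so that $S_u$ and $S_v$ are disjoint. Write
$$y_u-y_v=\sum_a r_ag_a.$$
If $r_a\ne0$ for some $a\notin S_u\cup S_v$, then for the least such $a$ the term $y_a$ does not cancel on the right. So only indices in $S_u\cup S_v$ occur, and therefore $y_u=\sum_{a\in S_u}r_ag_a$. The coefficients sum to $1$ on the left and to $0$ on the right, a contradiction. ∎

These examples show that Theorem 1 is sharp. The chain $\mathbb N$ satisfies (A) but carries no cellular complex, so the chain condition in (i) cannot be dropped. The comb $\Gamma(\mathbb N,2)$ does the same for (ii). On the other hand, $\Gamma(\mathbb N,0)$ carries a cellular complex although its set $X_1$ is not noetherian.

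For (iii), take $P=\Gamma(\omega_1,0)$. It carries no cellular complex, but it satisfies (C). Indeed, finitely many given cycles lie in a subcomb $P'=\Gamma(\Lambda',0)$, with $\Lambda'$ countable and without a maximum. By Proposition 3 and Theorem 1, they are generated by a finite independent family in the presheaf $Z'_n$ of $P'$.

For $x\in P'$, the inclusion $L'_x\to L_x$ of relative chain complexes is a quasi-isomorphism and is split in each degree. It is therefore split as a map of complexes. Since $t_xZ_n=\operatorname{coker}(L_{x,n+1}\to L_{x,n})$, the module $t_xZ_n'$ is a direct summand of $t_xZ_n$. So the family remains independent in $Z_n$, and countability cannot be dropped from (iii).
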